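\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Exact Index of Fermions on Hyperdiamond at Finite Lattice Spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The index of fermions on the $2N$-dimensional honeycombs $\mathbb{L}_{2N}$ has so far been derived from the continuum Dirac equation in uniform abelian fields, and the general index theorems for the hypercubic lattice require an unspecified small lattice spacing. We prove index theorems on $\mathbb{L}_{2N}$ itself, for a nearest neighbour Wilson--Dirac operator with the full lattice symmetry and gauge group $U(r)$. On the graphene honeycomb the determinant factorizes over the hexagons, and the index equals the geometric charge for every gauge field for which this charge is defined. For all $N$, the operator has a gap when the hexagon holonomies are within $1/(2N(2N-1))$ of the identity. Under this bound the index of every abelian field is the Pfaffian of its fluxes. For a smooth non-abelian connection the index equals the Atiyah--Singer index as soon as the curvature on pairs of bonds is at most one third of the same number. The proof shows that the index is a polynomial in the factor by which the lattice is refined. It also gives an explicit threshold for the index theorem on the hypercubic lattice.\newline
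\textbf{Key words:} Topological index, Hyperdiamond, Graphene, Wilson and overlap fermions, Admissible gauge fields, Spectral flow.
\end{abstract}

\maketitle

\section{Introduction}

Let $\nabla=\partial-iA$ be a $U(r)$ connection on a flat torus $\mathbb{T}$ of dimension $d=2N$, with $[\nabla_\mu,\nabla_\nu]=-iF_{\mu\nu}$. Let $N_\pm$ count the zero modes of $\gamma_\mu\nabla_\mu$ on which $\Gamma=(-i)^N\gamma_1\cdots\gamma_d$ equals $\pm1$. The Atiyah--Singer theorem \cite{AS} states that
\begin{equation}
N_+-N_-=Q_{tot},\qquad Q_{tot}=\frac{1}{N!\,(2\pi)^N}\int_{\mathbb{T}}\tr F^{N}. \label{AS}
\end{equation}
Saidi, Fassi-Fehri and Bousmina \cite{SFB}, extending work on graphene \cite{CHR}, studied this relation for the lattices $\mathbb{L}_{2N}$ that generalize the honeycomb. They took a constant abelian field in block diagonal form and solved the continuum Dirac equation that holds near a Dirac point. They found $|Q_1\cdots Q_N|$ zero modes for $N=1,2$, where the $Q_i$ are the fluxes of the blocks, and indicated the extension to higher $N$. In this paper we prove (\ref{AS}) for a finite matrix on $\mathbb{L}_{2N}$, for all $N$ and for fields that need be neither constant nor abelian.

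Put $n=d+1$ and choose unit vectors $e_0,\dots,e_d\in\mathbb{R}^d$ with $e_a\cdot e_b=-1/d$ for $a\neq b$. The differences $e_a-e_b$ generate a lattice $\mathbb{A}$, and $\mathbb{L}_{2N}=\mathbb{A}\cup\mathbb{B}$ with $\mathbb{B}=\mathbb{A}+e_0$. The bond vectors $u$ at a site are the $e_a$ on $\mathbb{A}$ and the $-e_a$ on $\mathbb{B}$. A supercell is a torus $\mathbb{T}=\mathbb{R}^d/\Lambda$, where $\Lambda\subset\mathbb{A}$ has finite index $v$.

A lattice gauge field is a set of links $U(x,u)=U(x+u,-u)^\dagger\in U(r)$. A connection defines such links by parallel transport from $x+u$ to $x$, which is $\exp(-i\int_x^{x+u}A)$ in the abelian case. The shortest loops are hexagons. We denote by $\epsilon(U)$ the supremum of the operator norm $\|h-1\|$ over all hexagon holonomies $h$.

With $\hat u=\gamma_\mu u_\mu$, we study the Wilson--Dirac operator
\begin{equation}
(D_M\psi)(x)=M\psi(x)-\sum_u(1-\hat u)\,U(x,u)\,\psi(x+u). \label{D}
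\end{equation}
It is built from the bond vectors alone, so it is covariant under all symmetries of $\mathbb{L}_{2N}$. Its bare mass is proportional to $M-n$. We fix
\begin{equation}
M_0=\sqrt{d^2-1},\qquad H=\Gamma D_{M_0}=H^\dagger,\qquad \Ind(U)=-\tfrac12\sig H, \label{Ind}
\end{equation}
where $\sig$ is the number of positive minus the number of negative eigenvalues. This is the usual spectral flow definition of the index. It equals $N_+-N_-$ for the exact zero modes of the overlap operator $1+\Gamma\sgn H$ \cite{Ov,HLN}. We call $U$ \emph{admissible} if
\begin{equation}
\epsilon(U)\le\epsilon_N=\frac{1}{2N(2N-1)}. \label{adm}
\end{equation}
Our results hold for every supercell and every rank $r$, and are as follows.

\textbf{(1)} For $N=1$, $\Ind(U)$ is the sum of the hexagon fluxes divided by $2\pi$, with no smallness assumption on $U$. The only fields excluded are those for which a hexagon holonomy has the eigenvalue $-1$, and these are exactly the fields for which $H$ is singular (Theorem~\ref{T1}).

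\textbf{(2)} For all $N$, $H$ has a uniform gap on admissible fields (Theorem~\ref{T2}).

\textbf{(3)} For all $N$, $\Ind(U)=Q_{tot}$ if $U$ comes from a smooth connection with $\|F(e_a,e_b)\|\le\epsilon_N/3$ (Theorem~\ref{T4}). For every admissible abelian field, $\Ind(U)$ is the Pfaffian of the flux matrix (Corollary~\ref{C1}). The product formula of \cite{SFB} is the block diagonal case.

\textbf{(4)} On the hypercubic lattice of spacing $a$, the standard overlap index equals $Q_{tot}$ whenever $a^2\sum_{\mu<\nu}\sup\|F_{\mu\nu}\|<1/(2+\sqrt2)$ (Corollary~\ref{C2}).

Earlier work on hyperdiamond fermions concerns actions with ordinary chiral symmetry \cite{Cr,BBTW,KM}, which have at least two species. On the hypercubic lattice, Adams \cite{Ad}, Yamashita \cite{Ya}, Kubota \cite{Ku} and Aoki et al.\ \cite{Ao} proved that the lattice index equals $Q_{tot}$ once the spacing is small enough. Furuta and Matsuo \cite{FM} recently obtained an analogue for integral operators on closed manifolds. These theorems give no numerical threshold. The explicit plaquette bounds of \cite{HJL,Ne} ensure that the index is defined, but do not determine its value. For abelian hypercubic fields with sufficiently small plaquettes, the Pfaffian formula follows from L\"uscher's analysis of the anomaly \cite{Lu1,FSW}; see also \cite{Yu}, App.~E.4. In two dimensions, a signature of this kind is known to equal the geometric charge for small plaquettes \cite{EL}, and larger fields have been explored numerically \cite{Fu}. We have not found statements (1)--(4) in the literature.

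The proofs use three tools:
\begin{itemize}
\item a Cayley transform, which turns the honeycomb operator into parallel transport around the hexagons;
\item an operator identity, which inverts $D_{M_0}$ up to a positive term and hexagon terms;
\item the fact that the index is a polynomial in the refinement factor, so that its value on very fine lattices, which we deduce from \cite{Ku}, is also its value on the given lattice.
\end{itemize}

Sections II and III treat graphene. Section IV derives the operator identity on $\mathbb{L}_{2N}$, and Section V uses it to bound the spectrum. Section VI computes the index, and Section VII contains comments. Two technical estimates are proved in the Appendix.

\section{Fermions on 2D honeycomb}

In this section and the next, $N=1$ and $M_0=\sqrt3$. We first rewrite $H$ in terms of fields on half-bonds, and then relate it to the hexagon holonomies.

\subsection{Half-bond variables}

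Identify $\mathbb{R}^2$ with $\mathbb{C}$ and take $\gamma_1=\sigma_1$, $\gamma_2=\sigma_2$, $\Gamma=\sigma_3$. The hopping matrix has rank one:
\[
\Gamma(1-\hat u)=\begin{pmatrix}1\\ u\end{pmatrix}\begin{pmatrix}1&-\bar u\end{pmatrix}.
\]
For $\mathbb{C}^r$-valued functions $\xi(x,u)$ on the $6v$ half-bonds, define
\[
(\Pi\psi)(x,u)=\psi_1(x)+\bar u\,\psi_2(x),\qquad (S\xi)(x,u)=U(x,u)\,\xi(x+u,-u).
\]
Then $\Pi^\dagger\Pi=3$ and $H=\sqrt3\,\Gamma-\Pi^\dagger S\Pi$. The operator $S$ is a hermitian involution that exchanges the sublattices, so $\sig S=0$. The hermitian matrix
\[
\begin{pmatrix}\sqrt3\,\Gamma&\Pi^\dagger\\ \Pi&S\end{pmatrix}
\]
has the two Schur complements $H$ and $S-G$, where $G=\Pi\Gamma\Pi^\dagger/\sqrt3$. Therefore
\begin{equation}
\sig H=\sig(S-G),\qquad |\det H|=9^{rv}\,|\det(S-G)|, \label{schur2}
\end{equation}
and, when the inverses exist,
\begin{equation}
H^{-1}=\tfrac{1}{\sqrt3}\Gamma+\tfrac13\,\Gamma\Pi^\dagger(S-G)^{-1}\Pi\Gamma. \label{inv2}
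\end{equation}
Without a gauge field, Wilson fermions on trivalent graphs are known to be related to the Ising model \cite{BJK}, and $S-G$ is a hermitian form of the Kac--Ward matrix \cite{CCK} with edge weight one.

\subsection{Transport around the hexagons}

For hermitian $X$ let $\mathcal{C}(X)=(1+iX)(1-iX)^{-1}=e^{2i\arctan X}$. Any two hermitian matrices satisfy
\begin{equation}
\mathcal{C}(S)-\mathcal{C}(G)=2i\,(1-iG)^{-1}(S-G)(1-iS)^{-1}. \label{cay}
\end{equation}
So $S-G$ is invertible if and only if the unitary $W=\mathcal{C}(G)^{-1}\mathcal{C}(S)$ does not have the eigenvalue $1$.

In our case $\mathcal{C}(S)=iS$. Put $w=e^{2\pi i/3}$ and $(R\xi)(x,u)=\xi(x,wu)$. At each site $G$ has the entries $(1-\bar uu')/\sqrt3$. On the functions $1,\bar u,u$ it has the eigenvalues $\sqrt3,-\sqrt3,0$. On the same functions $\mathcal{C}(G)$ equals $w,\bar w,1$ and $R$ equals $1,\bar w,w$. Hence $\mathcal{C}(G)=wR^{-1}$, which is where the value of $M_0$ is used, and
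\begin{equation}
W=e^{-i\pi/6}RS,\qquad (RS\xi)(x,u)=U(x,wu)\,\xi(x+wu,-wu). \label{W}
\end{equation}
Successive steps of $RS$ turn by $-w=e^{-i\pi/3}$, so they run clockwise around a hexagon. Thus $W$ is a direct sum over the $v$ hexagons $f$ of cyclic blocks of length six. If $h_f$ is the counterclockwise holonomy of $f$, the sixth power of the block acts on one half-bond as $-h_f^{-1}$, up to conjugation.

\section{Topological aspects of fermions on honeycomb}

We now express the signature of $S-G$ through the eigenvalues of $W$, and read off the index.

\subsection{Signature and eigenangles}

The following lemma is a form of the known relation between the Maslov index and eigenangles of unitaries; see \cite{KL}, Sec.~6.

\begin{lemma}\label{L1}
Let $S,G$ be any hermitian matrices with $S-G$ invertible. Let $e^{i\theta_j}$, $0<\theta_j<2\pi$, be the eigenvalues of $W=\mathcal{C}(G)^{-1}\mathcal{C}(S)$. Then
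\[
\sum_j(\theta_j-\pi)=2\tr\arctan S-2\tr\arctan G-\pi\sig(S-G).
\]
\end{lemma}

\begin{proof}
Both sides are continuous as long as $S-G$ is invertible. The exponential of $i$ times either side is $\det(-W)$, because the signature has the parity of the dimension. The difference of the two sides therefore lies in $2\pi\mathbb{Z}$ and is locally constant. The path $(S-\tau G,(1-\tau)G)$, $0\le\tau\le1$, keeps $S-G$ fixed and reduces the claim to $G=0$. There an eigenvalue $\lambda\neq0$ of $S$ gives $\theta-\pi=2\arctan\lambda-\pi\sgn\lambda$.
\end{proof}

\subsection{Index of the Dirac operator}

\begin{theorem}\label{T1}
For every $U(r)$ gauge field on a honeycomb supercell,
\begin{equation}
|\det H|=18^{rv}\prod_f|\det(1+h_f)|. \label{det}
\end{equation}
If no $h_f$ has the eigenvalue $-1$, write $h_f=e^{-i\Phi_f}$ with $\Phi_f$ hermitian and $\|\Phi_f\|\le\pi-\delta$, $\delta>0$. Then
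\begin{equation}
\Ind(U)=\frac{1}{2\pi}\sum_f\tr\Phi_f,\qquad \|H^{-1}\|\le\frac1{\sqrt3}+\frac{1}{\sqrt2\,\sin(\delta/12)}. \label{ind2}
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{W}), $|\det(1-W)|=\prod_f|\det(1+h_f)|$. Also $|\det(1-iG)|=4^{2rv}$ and $|\det(1-iS)|=2^{3rv}$. Equation (\ref{cay}), in dimension $6rv$, gives $|\det(S-G)|=2^{rv}|\det(1-W)|$. With (\ref{schur2}) this proves (\ref{det}).

An eigenvalue $\phi$ of $\Phi_f$ contributes to $W$ the six eigenangles
\[
\theta_j=\frac{\phi-\pi+2\pi j}{6}\in\Big[\frac{\delta}{6},\,2\pi-\frac{\delta}{6}\Big],\qquad j=1,\dots,6,
\]
and $\sum_{j=1}^6(\theta_j-\pi)=\phi$. The spectra of $S$ and $G$ are symmetric about zero, so the two traces in Lemma~\ref{L1} vanish. The lemma and (\ref{schur2}) give $\sum_f\tr\Phi_f=-\pi\sig H$.

Finally, $\|(1-W)^{-1}\|\le1/(2\sin(\delta/12))$, and (\ref{cay}) gives $\|(S-G)^{-1}\|\le\sqrt2\,\|(1-W)^{-1}\|$. The bound on $H^{-1}$ follows from (\ref{inv2}).
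\end{proof}

The fermionic and the geometric charge are therefore the same function, with the same domain of definition.

\section{Fermions on hyperdiamond}

From now on $N$ is arbitrary. We describe the algebra generated by the bonds and then derive the identity on which the gap rests. Sections IV and V apply both to supercells and to the infinite lattice.

\subsection{Bonds and weights of $SU(2N+1)$}

Up to scale, the $e_a$ are the weights of the fundamental representation of $SU(n)$. An unordered pair $\rho=\{a,b\}$ labels a positive root. Two roots are orthogonal, $\rho\perp\rho'$, exactly when the pairs are disjoint.

Let $(t_a\psi)(x)=U(x,\pm e_a)\psi(x\pm e_a)$, with the upper sign on $\mathbb{A}$ and the lower sign on $\mathbb{B}$. Then $t_a=t_a^\dagger$ and $t_a^2=1$. For distinct $a,b,c$, the operator $(t_at_bt_c)^2$ multiplies by a hexagon holonomy at each site. Writing $\epsilon=\epsilon(U)$, we get
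\begin{equation}
\eta_{abc}=t_at_bt_c-t_ct_bt_a,\qquad\|\eta_{abc}\|\le\epsilon, \label{eta}
\end{equation}
and $\eta_{abc}=0$ when two indices coincide.

Put $\chi=n/d$ and
\[
\nu_a=\chi^{-1/2}(1-\hat e_a)\Gamma=\chi^{-1/2}\,\Gamma(1+\hat e_a),\qquad \nu_{ab}=\tfrac12[\nu_a,\nu_b].
\]
These matrices commute with the $t_a$. Since $\chi\nu_a\nu_b=(1-\hat e_a)(1+\hat e_b)$,
\begin{equation}
\nu_a^2=0,\qquad \nu_a\nu_b=1+\nu_{ab}\quad(a\ne b),\qquad \chi\nu_{ab}=\hat e_b-\hat e_a-\tfrac12[\hat e_a,\hat e_b]. \label{nu}
\end{equation}
Let $J$ act as $1$ on $\mathbb{A}$ and as $\Gamma$ on $\mathbb{B}$. Then
\begin{equation}
JD_{M_0}J=\sqrt\chi\,(m-K),\qquad K=\sum_a\nu_at_a,\qquad m=\sqrt{d(d-1)}. \label{K}
\end{equation}

\subsection{An identity for the Dirac operator}

Define
\[
\widetilde K=\sum_{a,b}\nu_b\nu_a\,t_at_b,\qquad s=\sum_{a\ne b}t_at_b,\qquad L_{\{a,b\}}=(t_a-t_b)^2\ge0,
\]
and the three hexagon terms
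\[
E_0=\sum_{a,b,c}\eta_{abc}\,t_a,\qquad
E_1=\sum_b\sum_{a<a'}\nu_b\nu_{aa'}\,\eta_{aba'},\qquad
E_2=\sum_{a\ne a'}\sum_{b<b'}\nu_{bb'}\,t_a\,\eta_{ba'b'}.
\]

\begin{lemma}\label{L2}
For every gauge field,
\begin{equation}
(m^2-\widetilde K)(m^2-K^2)=4d^2+\sum_{\rho\perp\rho'}L_\rho L_{\rho'}+E_0+E_1K+E_2, \label{id}
\end{equation}
where the sum runs over ordered pairs of orthogonal positive roots.
\end{lemma}

\begin{proof}
By (\ref{nu}), $K^2+\widetilde K=2s$. The left side is therefore $m^4-2m^2s+\widetilde KK^2$. Applying (\ref{nu}) to the product $\nu_a\nu_{a'}$ gives
\[
\widetilde KK=\sum_{a,b,a'}\nu_b\nu_a\nu_{a'}\,t_at_bt_{a'}=\sum_b\sum_{a\ne a'}\nu_b\,t_at_bt_{a'}+E_1.
\]
We multiply by $K$ on the right and apply (\ref{nu}) to $\nu_b\nu_{b'}$:
\[
\widetilde KK^2=\Theta+E_2+E_1K,\qquad \Theta=\sum_{a\ne a'}\sum_{b\ne b'}t_at_bt_{a'}t_{b'}.
\]
We sort the terms of $\Theta$ by the overlap of $\{a,a'\}$ with $\{b,b'\}$.
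\begin{itemize}
\item If the two sets are equal, the term is $1$. These terms give $2n(n-1)$.
\item If they share one index, there are four cases. Each of the cases $b=a$, $b=a'$ and $b'=a'$ gives $(n-2)s$. In the case $b'=a$ we use $t_at_bt_{a'}t_a=t_{a'}t_b+\eta_{aba'}t_a$ and obtain $(n-2)s+E_0$.
\item If they are disjoint, we use $t_at_b+t_bt_a=2-L_{\{a,b\}}$ and $\sum_\rho(2-L_\rho)=s$. Each positive root is orthogonal to $\binom{n-2}{2}$ others, so these terms give
\[
\sum_{\rho\perp\rho'}(2-L_\rho)(2-L_{\rho'})=\sum_{\rho\perp\rho'}L_\rho L_{\rho'}+(n-2)(n-3)\big[2s-n(n-1)\big].
\]
\end{itemize}
The total coefficient of $s$ in $\Theta$ is $2(n-1)(n-2)=2m^2$, which cancels $-2m^2s$. The constant that remains is $m^4+2n(n-1)-n(n-1)(n-2)(n-3)=4d^2$.
\end{proof}

\section{Spectrum of Dirac operator}

We first check that (\ref{D}) describes one species of fermion. We then bound the hexagon terms in (\ref{id}).

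\subsection{Free field}

Let $U=1$. On a plane wave of momentum $p$ supported on $\mathbb{A}$, $t_at_b$ acts as $z_a\bar z_b$ with $z_a=e^{ip\cdot e_a}$, and $L_{\{a,b\}}=|z_a-z_b|^2$. The massless operator $D_n$ corresponds to replacing $m^2$ by $nd$. Since $\sum_\rho L_\rho=nd-s$, the right side of (\ref{id}) then becomes
\[
4d\sum_\rho L_\rho+\sum_{\rho\perp\rho'}L_\rho L_{\rho'}.
\]
This vanishes only at $p=0$ in the Brillouin zone, so $D_n(p)$ is invertible elsewhere. At $p=0$ the kernel is one Dirac spinor, equal on the two sublattices. On this kernel the first order term of $D_n$ is $i\chi\hat p$, because $\sum_ae_a(e_a\cdot p)=\chi p$. There are no doublers.

\subsection{Admissible fields}

\begin{theorem}\label{T2}
For every $N$ and every admissible field, $\|H\psi\|\ge\dfrac{3}{32n^3}\|\psi\|$.
\end{theorem}

\begin{proof}
Put $Y=(m^2-\widetilde K)(m+K)+E_1$. Lemma~\ref{L2} gives
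\begin{equation}
Y(m-K)=4d^2+\sum_{\rho\perp\rho'}L_\rho L_{\rho'}+E_0+mE_1+E_2. \label{Y}
\end{equation}
We treat the sum as Neuberger treats its hypercubic analogue \cite{Ne}. For $\rho=\{a,b\}$ and $\rho'=\{a',b'\}$ let $X=t_at_b$ and $X'=t_{a'}t_{b'}$. Then $L_\rho=2-X-X^\dagger$, and expansion shows that
\begin{align*}
L_\rho L_{\rho'}+L_{\rho'}L_\rho={}&(1-X)^\dagger L_{\rho'}(1-X)+(1-X)L_{\rho'}(1-X)^\dagger\\
&-(X^\dagger L_{\rho'}X-L_{\rho'})-(XL_{\rho'}X^\dagger-L_{\rho'}).
\end{align*}
The first two terms are non-negative. Since $[X,X']=\eta_{aba'}t_{b'}+t_{a'}\eta_{bab'}$ has norm at most $2\epsilon$, each of the last two has norm at most $4\epsilon$. Let $P=n(n-1)(n-2)=n/\epsilon_N$. There are $P(d-2)/8$ unordered pairs of orthogonal positive roots, so
\[
\sum_{\rho\perp\rho'}L_\rho L_{\rho'}\ge-P(d-2)\,\epsilon.
\]

The operators $E_0$, $E_1$ and $E_2$ have at most $P$, $P/2$ and $Pd/2$ nonzero terms. In the Appendix we show that, for distinct $a,b,c$,
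\begin{equation}
\|\nu_{ab}\|=\sqrt{\frac{2d}{n}}+\sqrt{\frac{d-1}{n}},\qquad \|\nu_c\nu_{ab}\|=\sqrt{\frac{12d}{n}}. \label{norms}
\end{equation}
Adding the four contributions, the hermitian part of (\ref{Y}) is at least $4d^2-b_d\,\epsilon/\epsilon_N$, where
\[
b_d=d^2-1+\Big(\sqrt3+\frac12\Big)d\sqrt{d^2-1}+\frac{d}{\sqrt2}\sqrt{d^2+d}.
\]
Using $d\sqrt{d^2-1}\le d^2-\frac12$ and $d\sqrt{d^2+d}\le d^2+\frac d2$, we find
\[
b_d\le3.94\,d^2+0.36\,d-2.1=4d^2-0.06\,(d-3)^2-1.56.
\]
So $\operatorname{Re}\langle\psi,Y(m-K)\psi\rangle\ge\frac32\|\psi\|^2$ when $\epsilon\le\epsilon_N$.

Finally, $m\le n$, $\|K\|\le2n$, $\|\widetilde K\|\le4n^2$ and $\|E_1\|\le\sqrt3\,n$. Hence $\|Y\|\le16n^3$. The claim follows from (\ref{K}) and $\chi>1$.
\end{proof}

In particular, $\Ind(U)$ is constant along every path of admissible fields.

\section{Computing the index on supercell}

We first determine how the index can change when the lattice is refined. We then compute it on fine lattices, and combine the two results.

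\subsection{Refining the lattice}

The argument of this subsection applies to any crystal. Let $\mathbb{L}=\mathbb{A}+\{s_1,\dots,s_\ell\}$, where $\mathbb{A}$ is any lattice in $\mathbb{R}^d$. Let $\kappa(y,y')$ be a hermitian, $\mathbb{A}$-periodic kernel of finite range on $\mathbb{L}$, acting on a spinor space of even dimension. Fix a smooth unitary connection on a bundle over $\mathbb{T}=\mathbb{R}^d/\Lambda$, where $\Lambda\subset\mathbb{A}$ has index $v$.

For $0\le t\le1$ and $x\in\mathbb{R}^d$, let $H_{t,x}$ be the operator on the \emph{infinite} crystal whose $(y,y')$ entry is $\kappa(y,y')$ times the parallel transport along the segment from $x+ty'$ to $x+ty$. For an integer $k\ge1$, the same rule with $t=1/k$ and $x=0$ defines a finite matrix on $k^{-1}\mathbb{L}/\Lambda$. We write $\Ind_k$ for $-\frac12$ times its signature.

\begin{theorem}\label{T3}
Suppose that $H_{t,x}^2\ge g^2>0$ for all $t\in[0,1]$ and all $x$. Then there is a polynomial whose value at every integer $k\ge1$ is $\Ind_k$. In particular, if $\Ind_k$ is constant for large $k$, it is constant for all $k\geq1$.
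\end{theorem}

\begin{proof}
Consider the index density and its average,
\[
q(t,x)=-\frac12\sum_{i=1}^{\ell}\tr\,(\sgn H_{t,x})(s_i,s_i),\qquad I(t)=\frac{v}{\operatorname{vol}\mathbb{T}}\int_{\mathbb{T}}q(t,x)\,dx.
\]
The density is $\Lambda$-periodic in $x$. The gap implies that $I\in C^\infty[0,1]$, as we show in the Appendix.

\emph{Integrality.} Let $t=j/k$ with $1\le j\le k$, and let $\mathcal{G}=k^{-1}\mathbb{A}/\Lambda$, a group of order $k^dv$. The operator $\bigoplus_{z\in\mathcal{G}}H_{t,x+z}$ acts on components labelled by $(z,y,i)$ with $y\in\mathbb{A}$, which lie in the fibre over $x+z+ty+ts_i$. Since $ty\in k^{-1}\mathbb{A}$, we may replace the label $z$ by $z'=z+ty\in\mathcal{G}$. In the new labels the operator commutes with translations of $y$.

Fourier transformation in $y$ turns it into a family of finite hermitian matrices $H_x(\theta)$ of even size, where $\theta$ runs over the torus dual to $\mathbb{A}$. They are continuous in $(x,\theta)$ and satisfy $H_x(\theta)^2\ge g^2$. So $-\frac12\sig H_x(\theta)$ is an integer independent of $x$ and $\theta$. Its average over $\theta$ is $\sum_{z\in\mathcal{G}}q(t,x+z)$, and the average of this sum over $x$ is $k^dI(t)$. For $j=1$, the matrix $H_0(0)$ is the one that defines $\Ind_k$. Hence
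\begin{equation}
k^dI(j/k)\in\mathbb{Z},\qquad k^dI(1/k)=\Ind_k. \label{int}
\end{equation}

\emph{Polynomiality.} Let $\Delta$ be the forward difference with step $1/k$. For $1\le j\le k-d-1$, the number $k^d\Delta^{d+1}I(j/k)$ is an integer by (\ref{int}). Its modulus is at most $k^{-1}\sup|I^{(d+1)}|$, so it vanishes for large $k$. Letting $k\to\infty$ with $j/k\to t\in(0,1)$, we obtain
\[
I^{(d+1)}(t)=\lim k^{d+1}\Delta^{d+1}I(j/k)=0.
\]
Thus $I$ is a polynomial of degree at most $d$, and $\Ind_k=k^dI(1/k)$ is a polynomial in $k$.
\end{proof}

The use of regularity in a parameter together with integrality at rational values is borrowed from gap labelling in a constant magnetic field; see for example \cite{CMM}. Averaging over $\theta$ to pass between finite and infinite volume is also used in \cite{Yu}.

\subsection{Fine lattices}

We use the following published result.

\medskip\noindent\textbf{Hypercubic index theorem} (\cite{Ku}, main theorem, part (1), with mass parameter $1$, combined with (\ref{AS})). \emph{Fix a smooth unitary connection on $\mathbb{R}^d/\mathbb{Z}^d$. Let $V_1,\dots,V_d$ be its covariant shifts on the lattice of spacing $1/k$, and put}
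\begin{equation}
H_W=\Gamma\Big[\sum_j\Big(1-\frac{V_j+V_j^\dagger}{2}\Big)-1+\sum_j\gamma_j\frac{V_j-V_j^\dagger}{2}\Big]. \label{HW}
\end{equation}
\emph{For all sufficiently large $k$, $H_W$ is invertible and $-\frac12\sig H_W=Q_{tot}$.}

\begin{lemma}\label{L3}
Let $\Lambda=L\mathbb{A}$ for an integer $L\geq1$. For the operator (\ref{Ind}) on $\mathbb{L}_{2N}$ and any smooth unitary connection, $\Ind_k=Q_{tot}$ for all sufficiently large $k$.
\end{lemma}

\begin{proof}
Number the bonds so that the basis $\alpha_j=e_j-e_0$ of $\mathbb{A}$ is positively oriented. In the coordinates given by the $L\alpha_j$, the set $k^{-1}\mathbb{A}/\Lambda$ is a hypercubic lattice on the unit torus. Let $V_j$ be the covariant shift by $\alpha_j/k$, and put $V_0=1$. Then $[V_i,V_j]=O(k^{-2})$, and $t_at_b=V_aV_b^\dagger+O(k^{-2})$ on the sublattice $\mathbb{A}$.

The block of $H$ on $\mathbb{B}$ is $M_0\Gamma$, which has signature zero. Its Schur complement is $(\chi/M_0)\,\Gamma Z$, where $Z$ is the restriction of $m^2-K^2$ to $\mathbb{A}$. So $\sig H=\sig\Gamma Z$. We compare $\Gamma Z$ with $H_W$ in two steps.

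\emph{The free symbols are homotopic.} With $f=\sum_az_a$, (\ref{nu}) gives $Z(p)=Z_0+\Xi$, where
\[
Z_0=d^2+1-|f|^2+\frac{2i}{\chi}\sum_a\hat e_a\operatorname{Im}(z_a\bar f),\qquad
\Xi=\frac{i}{\chi}\sum_{a<b}[\hat e_a,\hat e_b]\operatorname{Im}(z_a\bar z_b).
\]
The matrices $\Gamma Z_0$, $\Xi$ and $\Gamma\Xi$ are hermitian, and the symbol of $m^2-\widetilde K$ is $Z_0^\dagger-\Xi$. The hermitian part of (\ref{id}) for $U=1$ gives $Z_0^\dagger Z_0-\Xi^2\ge4d^2$. Hence $\Gamma(Z_0+\tau\Xi)$ is hermitian and invertible for $0\le\tau\le1$.

Both $\Gamma Z_0$ and the symbol of $H_W$ have the form $\Gamma(w_0+i\hat w)$, where $(w_0,w)$ maps the Brillouin torus to $\mathbb{R}^{d+1}\setminus\{0\}$. We count the preimages of the direction $(-1,0)$. For $H_W$ the only one is $p=0$, and there $w_j=p\cdot\alpha_j+O(p^3)$.

For $Z_0$, $w=0$ forces the numbers $\operatorname{Im}(z_a\bar f)$ to be equal. Their sum is zero, so they all vanish. Then either $f=0$ or every $z_a$ equals $\pm f/|f|$, and so $|f|=n$ or $|f|\le d-1$. The condition $w_0<0$ leaves only $|f|=n$, that is $p=0$. There $w=2np+O(p^2)$.

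In both cases $\det(\partial w/\partial p)>0$ at $p=0$. The two maps have the same degree, and by Hopf's theorem they are homotopic.

\emph{Homotopic symbols give equal signatures.} For a matrix trigonometric polynomial $B(p)$, define $B(V)$ by replacing $\exp(i\sum_jl_j\,p\cdot\alpha_j)$ with $V_1^{l_1}\cdots V_d^{l_d}$. On polynomials of bounded degree and size, this rule respects products and adjoints up to $O(k^{-2})$.

Approximate the homotopy by a piecewise linear path $B_\tau$ of invertible hermitian trigonometric polynomials with the same endpoints. Truncating the Fourier series of the smooth functions $B_\tau^{-1}$ at a sufficiently high fixed order gives polynomials $C_\tau$ such that the norms of the Fourier coefficients of $1-C_\tau B_\tau$ sum to at most $\frac12$. Then
\[
\Big\|1-C_\tau(V)\,\frac{B_\tau(V)+B_\tau(V)^\dagger}{2}\Big\|\le\frac12+O(k^{-2})
\]
uniformly in $\tau$. For large $k$, the hermitian part of $B_\tau(V)$ therefore has a gap that is uniform in $k$ and $\tau$. At the endpoints it differs from $\Gamma Z$ and $H_W$ by $O(k^{-2})$. So $\sig\Gamma Z=\sig H_W=-2Q_{tot}$ for large $k$.
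\end{proof}

\subsection{The index and the fluxes}

We recall the standard estimate that the holonomy around a parallelogram with sides $u,u'$ differs from $1$ by at most $\sup\|F(u,u')\|$.

\begin{theorem}\label{T4}
Let $U$ be the links of a smooth $U(r)$ connection on any supercell of $\mathbb{L}_{2N}$. Suppose that at every point and for all $a,b$
\begin{equation}
\|F(e_a,e_b)\|\le\frac{1}{6N(2N-1)}. \label{curv}
\end{equation}
Then $H$ is invertible and
\[
\Ind(U)=\frac{1}{N!\,(2\pi)^N}\int_{\mathbb{T}}\tr F^N.
\]
The same holds if (\ref{curv}) is replaced by the weaker assumption that the links induced on $x+t\,\mathbb{L}_{2N}$ are admissible for all $x$ and all $0\le t\le1$.
\end{theorem}

\begin{proof}
The path with steps $te_a,-te_b,te_c$ is turned into the path with steps $te_c,-te_b,te_a$ by three exchanges of neighbouring steps. Each exchange sweeps one parallelogram. So (\ref{curv}) implies the weaker assumption.

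By Theorem~\ref{T2}, the hypothesis of Theorem~\ref{T3} then holds. The density $q(t,x)$ is unchanged when $\Lambda$ is replaced by its sublattice $v\mathbb{A}$. By (\ref{int}), this replacement multiplies $\Ind_k$ by the degree of the covering, and it multiplies $Q_{tot}$ by the same number. Lemma~\ref{L3} therefore gives $\Ind_k=Q_{tot}$ for large $k$. By Theorem~\ref{T3}, $\Ind(U)=\Ind_1=Q_{tot}$.
\end{proof}

For abelian fields no continuum connection has to be given. Let $U$ be an admissible $U(1)$ field. Write the holonomy of an oriented hexagon as $e^{-i\phi}$ with the principal angle $\phi$, so that $|\phi|\le2\arcsin(\epsilon_N/2)<\pi/3$.

Contracting all bonds $e_0$ turns the lattice into the cubical lattice generated by the $\alpha_j$. The hexagons that contain $e_0$ become its plaquettes, and every other hexagon bounds three faces of a cube. A sum of at most six hexagon angles that lies in $2\pi\mathbb{Z}$ must vanish. Hence the plaquette angles form a real 2-cocycle $\phi$, and the angle of each other hexagon is the sum of three plaquette angles.

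The periods of $\phi$ lie in $2\pi\mathbb{Z}$. Choose a positively oriented basis of $\Lambda$, and let $2\pi Q_{ij}$ be the period over the 2-cycle spanned by its $i$-th and $j$-th vectors.

\begin{corollary}\label{C1}
For every admissible $U(1)$ field on a supercell of $\mathbb{L}_{2N}$, $\Ind(U)=\Pf(Q_{ij})$.
\end{corollary}

\begin{proof}
We deform $U$ to a uniform field, as is done on the hypercubic lattice \cite{Lu2}. Let $\bar\phi$ be the average of $\phi$ over lattice translations. Translations act trivially on cohomology, so $\bar\phi-\phi$ is the coboundary of a real 1-cochain $\beta$. Along the path $Ue^{-i\tau\beta}$, $0\le\tau\le1$, each hexagon angle is a convex combination of angles of $U$. The path is therefore admissible.

The constant 2-form $F$ with plaquette fluxes $\bar\phi$ has the periods $2\pi Q_{ij}$, so it is the curvature of a connection. The links of this connection differ from $Ue^{-i\beta}$ by a flat field. The flat $U(1)$ fields on a torus form a connected set, so the two fields have the same index.

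On $x+t\,\mathbb{L}_{2N}$ the hexagon angles of the connection are multiplied by $t^2$. Theorem~\ref{T4} applies and gives $\Ind(U)=\int F^N/(N!\,(2\pi)^N)=\Pf(Q_{ij})$.
\end{proof}

On the four-dimensional hyperdiamond this reads
\[
\Ind(U)=Q_{12}Q_{34}-Q_{13}Q_{24}+Q_{14}Q_{23}\qquad\text{if }\ \epsilon(U)\le\tfrac1{12}.
\]
When only $Q_{12}=Q_B$ and $Q_{34}=Q_E$ are nonzero, it is the value $Q_BQ_E$ of \cite{SFB}. The chirality that enters is the ordinary one, $\Gamma$; the matrix $\sigma^3\otimes\tau^3$ proposed there is not needed.

\begin{corollary}\label{C2}
Take a smooth unitary connection on a torus of even dimension, with a periodic hypercubic lattice of spacing $a$. If
\[
a^2\sum_{\mu<\nu}\sup\|F_{\mu\nu}\|<\frac1{2+\sqrt2},
\]
then $H_W$ is invertible and $-\frac12\sig H_W=Q_{tot}$.
\end{corollary}

\begin{proof}
Neuberger \cite{Ne} proved that $H_W^2\ge1-(2+\sqrt2)\sum_{\mu<\nu}\|[V_\mu,V_\nu]\|$. His derivation uses only that the $V_\mu$ are unitary, so it holds on the infinite lattice. At spacing $ta$ with $t\le1$ and any origin, $\|[V_\mu,V_\nu]\|\le a^2\sup\|F_{\mu\nu}\|$. Theorem~\ref{T3} therefore applies. As in the proof of Theorem~\ref{T4}, we may pass to a covering torus with equal sides. There the hypercubic index theorem gives $\Ind_k=Q_{tot}$ for large $k$, and hence for $k=1$.
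\end{proof}

\section{Conclusion and comments}

We have shown that nearest neighbour fermions on the honeycombs $\mathbb{L}_{2N}$ obey the index theorem exactly at finite lattice spacing. The hypotheses involve neither the volume, nor the rank of the gauge group, nor derivatives of the curvature. We close with three comments.

First, Theorem~\ref{T1} is optimal, since it covers every field for which $H$ is invertible. For $N\ge2$ we do not claim that $\epsilon_N$ or the gap in Theorem~\ref{T2} is optimal. The bound $1/(d(d-1))$ per hexagon has the same dependence on $d$ as Neuberger's bound $(2-\sqrt2)/(d(d-1))$ per plaquette. The loops differ, so the constants are not directly comparable.

Second, for non-abelian fields and $N\ge2$, our results determine the index on every component of the admissible set that contains the links of a connection obeying (\ref{curv}). We have not shown that every component is of this kind. Continuum interpolations of admissible fields \cite{Lu3,Cra,Wi} are the natural tool for that question, at the cost of a smaller constant.

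Third, Theorem~\ref{T3} holds for any periodic hermitian kernel of finite range. For the minimally doubled operators with flavoured masses of \cite{CKM}, an explicit gap estimate would in the same way turn the small-spacing value of the index into an exact one.

\section{Appendix: Lattice calculations}

\subsection{Norms of the spin matrices}

We prove (\ref{norms}). Put $\xi=e_b-e_a$ and $\zeta=\frac12(e_a+e_b)$. Then
\[
|\xi|^2=2\chi,\qquad|\zeta|^2=\frac{d-1}{2d},\qquad\zeta\cdot e_c=-\frac1d,\qquad \hat\zeta\hat\xi=\tfrac12[\hat e_a,\hat e_b].
\]
By (\ref{nu}), $\nu_{ab}=\chi^{-1}(1-\hat\zeta)\hat\xi$. The matrix $\hat\xi/|\xi|$ is unitary, so $\|\nu_{ab}\|=\sqrt{2/\chi}\,(1+|\zeta|)$. This is the first formula.

For the second, let $\pi_c=\frac12(1+\hat e_c)$. This is a projection, with $\nu_c=2\chi^{-1/2}\Gamma\pi_c$ and $\pi_c\hat\zeta\pi_c=(\zeta\cdot e_c)\pi_c$. Therefore
\[
\|\nu_c\nu_{ab}\|^2=\frac{8}{\chi^2}\,\|\pi_c(1-\hat\zeta)^2\pi_c\|=\frac8{\chi^2}\Big(1+\frac{d-1}{2d}+\frac2d\Big)=\frac{12}{\chi}.
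\]

\subsection{Smoothness of the index density}

We prove that $I\in C^\infty[0,1]$ under the hypothesis of Theorem~\ref{T3}. Pull the bundle back to $\mathbb{R}^d$ and trivialize it by parallel transport along the rays from $x$. In this gauge
\[
A_\mu(x+z)=\int_0^1\tau\,z_\nu F_{\nu\mu}(x+\tau z)\,d\tau.
\]
All covariant derivatives of $F$ are bounded, because $\mathbb{T}$ is compact. An ordinary derivative of $F$ of order $j$ is a polynomial in covariant derivatives of $F$ and in derivatives of $A$ of order less than $j$. By induction, each derivative of $A$ at $x+z$ is bounded by a polynomial in $|z|$ that does not depend on $x$.

The transport in the $(y,y')$ entry of $H_{t,x}$ solves a linear equation on $0\le\tau\le1$ with the antihermitian coefficient $-it(y'-y)\cdot A(x+ty+\tau t(y'-y))$. By Duhamel's formula and the finite range of $\kappa$, each of its $t$-derivatives is bounded by a polynomial in $|y|$, uniformly in $t$ and $x$.

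Choose $b>\sup_{t,x}\|H_{t,x}\|$ and put $B=1-H_{t,x}^2/b^2$. Then $\|B\|\le\lambda=1-g^2/b^2<1$, and
\[
\sgn H_{t,x}=\frac1b\sum_{l\ge0}4^{-l}\binom{2l}{l}H_{t,x}B^l.
\]
The diagonal entry of $H_{t,x}B^l$ at $s_i$ involves finitely many links, so it is smooth in $(t,x)$. By Leibniz' rule, its $j$-th derivative in $t$ is a sum of $(l+1)^j$ products. In each product at least $l-j$ factors $B$ are not differentiated, and these have norm at most $\lambda$. The remaining factors, at most $j+1$ in number, act on vectors supported within a distance $O(l+1)$ of the origin. On such vectors they are bounded by a polynomial in $l$.

The $j$-th derivative of the $l$-th term is thus bounded by $\lambda^{l-j}$ times a polynomial in $l$. The series for $q$ and for each of its $t$-derivatives converges uniformly in $(t,x)$. Integration over $x$ gives $I\in C^\infty[0,1]$.

\end{document}
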